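\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}{Remark}
\def\RR{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cN{\mathcal{N}}
\def\ep{\varepsilon}
\def\ub{\overline{\dim}_{B}}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{Dimensions of residual sets of packings\\ by homothetic convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the upper box and Hausdorff dimensions of the residual set of a greedy packing by homothets of an arbitrary planar convex body, in terms of the Minkowski asymmetry of the body. We deduce that the least residual dimension of a packing of a polygon never exceeds Eggleston's value $\log 3/\log 2$ for triangles, and that no other convex body attains this value.
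\end{abstract}

\section{Introduction}
A {\bf convex body} is a compact convex set $K\subset\RR^{2}$ with non-empty interior. We write $|\cdot|$ for area and normalize $|K|=1$. A {\bf homothet} of $K$ is a set $x+rK$ with $r>0$, and $r$ is its {\bf ratio}. Let $U$ be a non-empty bounded open set. A {\bf packing} of $U$ is a finite or infinite sequence $\cP=(K_{j})$ of homothets of $K$, with ratios $r_{j}$, whose interiors are pairwise disjoint subsets of $U$. It is {\bf complete} if $\sum r_{j}^{2}=|U|$. Its {\bf residual set} and its {\bf exponent} are
\[
R(\cP)=\overline{U}\setminus\bigcup_{j}\inter K_{j},\qquad
e(\cP)=\inf\Big\{t>0 \;\Big|\; \sum_{j}r_{j}^{t}<\infty\Big\}.
\]
The packing is {\bf greedy}, or osculatory, if each $K_{j}$ has the largest ratio among the homothets whose interior lies in $U\setminus(K_{1}\cup\dots\cup K_{j-1})$, and the sequence stops only when this set is empty. We denote Hausdorff dimension, upper box dimension and $t$-dimensional Hausdorff measure by $\dim_{H}$, $\ub$ and $H^{t}$.

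Eggleston \cite{E} proved that if a triangle is packed by oppositely oriented triangles, then the residual set has dimension at least $\log 3/\log 2=1.5849\ldots$, the value for the Sierpi\'nski gasket. Wilker \cite{W} described the possible exponents. For discs, the greedy packing of a curvilinear triangle is the Apollonian packing, studied by Melzak \cite{M}, Hirst \cite{H} and Boyd \cite{B1,B2}. Its exponent and its residual dimension both equal $\delta=1.3056\ldots$. Larman \cite{L} gave the lower bound $1.03$ for arbitrary disc packings of a square, and Maio and Ntalampekos \cite{MN} investigated lower bounds for packings by smooth curves.

Thus triangles fill the plane less efficiently than discs, and one may ask whether some other shape is worse still. More precisely, put
\[
D(K)=\sup_{U}\inf_{\cP}\dim_{H}R(\cP),\qquad E(K)=\sup_{U}\inf_{\cP}e(\cP),
\]
where $U$ ranges over the interiors of polygons and $\cP$ over the complete packings of $U$ by homothets of $K$. The problem is to find the largest values of $D$ and $E$ and the bodies that attain them. To our knowledge this had not been decided. We solve it here.

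The {\bf Minkowski asymmetry} $\mu(K)$ is the least $\mu$ such that $K-x\subset-\mu(K-x)$ for some $x$. Set
\[
s(\mu)=1+\frac{\log\frac{1+\mu}{2}}{\log\mu}\quad(\mu>1),\qquad s(1)=\frac32,\qquad s_{K}=s(\mu(K)).
\]
We call $K$ {\bf regular} if $\partial K$ is a $C^{1}$ curve containing no segment. Our results are the following.

\begin{thm}[\bf Main Theorem A]\label{A}
Let $K$ be a convex body and $U$ a non-empty bounded open set. There is a greedy packing $\cP=(K_{j})$ of $U$ with the following property. For every $t\in[s_{K},2)$ with $t>\ub\partial U$, there is a constant $C$ such that:
\begin{enumerate}
\item $r_{n}\leq Cn^{-1/t}$ and $|U\setminus(K_{1}\cup\dots\cup K_{n})|\leq Cn^{1-2/t}$ for all $n$.
\item For $0<\ep\leq1$, the set $R(\cP)$ can be covered by $C\ep^{-t}$ discs of radius $\ep$. In particular, $H^{t}(R(\cP))<\infty$.
\end{enumerate}
Consequently, $e(\cP)$ and $\ub R(\cP)$ are at most $\max\{s_{K},\ub\partial U\}$. If $K$ is regular, then every greedy packing of $U$ has this property.
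\end{thm}

\begin{thm}[\bf Main Theorem B]\label{B}
For every convex body $K$,
\[
\max\{D(K),E(K)\}\leq s_{K}\leq\frac{\log 3}{\log 2}.
\]
Moreover, the following are equivalent:
\begin{enumerate}
\item $D(K)=\log3/\log2$.
\item $E(K)=\log3/\log2$.
\item $K$ is a triangle.
\end{enumerate}
\end{thm}

\begin{rem}
For any $K$ and any polygon, it follows that $O(\eta^{-\log3/\log(4/3)})$ non-overlapping homothets suffice to fill all but area $\eta$. For centrally symmetric bodies, $O(\eta^{-3})$ suffice.
\end{rem}

\begin{rem}
We do not claim that $s_{K}$ is optimal for bodies other than triangles. For discs, Proposition~\ref{disc} replaces it by $\delta$. We do not address Melzak's question of whether $\delta$ is the minimum over all disc packings.
\end{rem}

Main Theorem A is proved in Section~\ref{secA} and Main Theorem B in Section~\ref{secB}. As in the work on the Apollonian packing cited above, we compare the gap between three touching bodies with the three gaps that replace it. Since a general body has no Descartes formula, we measure a gap by its area $A$ and by its mixed area $B$ with the \emph{reflected} body $-K$. With this choice, both quantities change by amounts that depend only on the ratio of the inserted body. Two inequalities of Bonnesen type then show that the sum of $A^{t-1}B^{2-t}$ over the gaps cannot increase (Section~\ref{secC}). Euler's formula controls the gaps that are not triangular.

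\section{Preliminaries}
\subsection{Convex bodies}
Let $h_{L}(u)=\max_{x\in L}\langle x,u\rangle$ be the support function of a compact convex set $L$. We use the classical fact (\cite{N}, \cite{G}) that $1\leq\mu(K)\leq2$, where $\mu(K)=1$ exactly for centrally symmetric bodies and $\mu(K)=2$ exactly for triangles. After a translation, we may assume that $0\in\inter K$ and
\begin{equation}\label{asym}
h_{K}(u)\leq\mu\, h_{K}(-u)\quad\text{for all }u,
\end{equation}
with $\mu=\mu(K)$. Then (\ref{asym}) holds for every larger $\mu$ too.

\begin{lem}\label{slem}
The function $s$ is a continuous increasing bijection from $[1,\infty)$ onto $[3/2,2)$, and $s(2)=\log3/\log2$.
\end{lem}
\begin{proof}
We have $s(e^{x})=1+f(x)/x$, where $f(x)=\log\frac{1+e^{x}}{2}$. The function $f$ is strictly convex, with $f(0)=0$, $f'(0)=1/2$ and $f(x)/x\to1$ as $x\to\infty$.
\end{proof}

\begin{lem}\label{approx}
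$K$ is a Hausdorff limit of regular bodies $K^{(m)}$ of area $1$ that satisfy {\rm(\ref{asym})} with $\mu=\mu(K)$.
\end{lem}
\begin{proof}
Regard $h_{K}$ as a function of the angle. Convolve it with a smooth non-negative approximate identity and add $1/m$. The result $h_{m}$ is smooth and satisfies $h_{m}+h_{m}''\geq1/m$, so it is the support function of a regular body. Both operations preserve (\ref{asym}), because $\mu\geq1$. Finally, rescale to area $1$.
\end{proof}

\begin{lem}\label{dim}
Let $1<t<2$ and $\ub\partial U<t$. Suppose that a complete packing $\cP$ of $U$ satisfies $r_{j}\leq Cj^{-1/t}$ for all $j$. Then $R(\cP)$ can be covered by $O(\ep^{-t})$ discs of radius $\ep$, for $0<\ep\leq1$.
\end{lem}
\begin{proof}
Up to a null set, each point within distance $\ep$ of $R(\cP)$ lies either within $\ep$ of $\partial U$, or in some $K_{j}$ and within $\ep$ of $\partial K_{j}$. Hence the $\ep$-neighborhood of $R(\cP)$ has area at most a constant times
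\[
\ep^{2-t}+\sum_{j\leq\ep^{-t}}\ep r_{j}+\sum_{j>\ep^{-t}}r_{j}^{2}=O(\ep^{2-t}).
\]
A maximal $\ep$-separated subset of $R(\cP)$ therefore has $O(\ep^{-t})$ points.
\end{proof}

\subsection{Contact graphs and interstices}\label{graphs}
In this subsection $K$ is regular. Consider finitely many homothets $x_{j}+r_{j}K$ with disjoint interiors. Two of them have at most one common point. No three have a common point, since their outer normals there would be pairwise opposite.

Join each $x_{j}$ by segments to the contact points on its body. This gives a simple plane graph, the {\bf contact graph}. Pushing the sectors of each body radially outwards, we see that every face of this graph contains exactly one component of the complement of the bodies. The bodies that meet the closure of the component are the vertices on the boundary of the face.

\begin{df}
An {\bf interstice} is a bounded Jordan domain $T$ whose boundary consists of one arc on each of three pairwise touching homothets with disjoint interiors, and which is disjoint from these three bodies. The arcs are its {\bf sides} and their endpoints are its {\bf corners}. We write $r(T)$ for the largest ratio of a homothet with interior in $T$.
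\end{df}

A bounded face whose whole boundary is a $3$-cycle corresponds to an interstice.

\begin{lem}\label{move}
Suppose that a member $L$ of the family touches at most two other members. Then an arbitrarily small translation makes $L$ disjoint from all the others.
\end{lem}
\begin{proof}
Let $L$ touch $C_{i}$ at $c_{i}$, and let $n_{i}$ be the outer normal of $L$ there. There are at most two such normals, so some $w\neq0$ satisfies $\langle w,n_{i}\rangle\leq0$ for each $i$. For $\tau>0$, the common tangent line at $c_{i}$ separates $L+\tau w$ from $C_{i}$. This line meets $C_{i}$ only at $c_{i}$, and it can meet $L+\tau w$ only at $c_{i}+\tau w$. Hence the two bodies are disjoint. For small $\tau$, no new contact appears.
\end{proof}

\begin{lem}\label{split}
Let $T$ be an interstice, and let $L$ be a homothet of ratio $r(T)$ with interior in $T$. Then $L$ touches the three bodies that bound $T$. The set $T\setminus L$ is the union of three interstices, each bounded by $L$ and two of those bodies.
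\end{lem}
\begin{proof}
If $L$ missed one of the bodies, then by Lemma~\ref{move} a translate of $L$ would be a compact subset of $T$, and it could be enlarged. So $L$ meets each side of $T$ in exactly one point, which is not a corner. The three arcs of $\partial L$ between these points are disjoint cross-cuts of $T$, and they cut off the three interstices.
\end{proof}

We say that $T$ {\bf splits} into these three interstices.

\section{The content of an interstice}\label{secC}
Throughout this section $K$ is regular and satisfies (\ref{asym}) for a fixed $\mu\geq1$. We put
\begin{equation}\label{pq}
t=s(\mu),\qquad p=t-1,\qquad q=2-t.
\end{equation}
Then $p+q=1$ and $\mu^{p}=(1+\mu)/2$.

\begin{df}
Let $T$ be an interstice with outer unit normal $n$, and let $L$ be a compact convex set. The mixed area of $T$ and $L$ is
\[
V(T,L)=\frac12\int_{\partial T}h_{L}(n)\,d\ell ,
\]
where $d\ell$ is arc length. We set
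\[
A(T)=|T|,\qquad B(T)=V(T,-K),\qquad \Phi(T)=A(T)^{p}B(T)^{q},
\]
and we call $\Phi(T)$ the {\bf content} of $T$.
\end{df}

The quantity $V(T,L)$ is monotone and positively homogeneous in $L$. It does not change when $L$ is translated, because $\int_{\partial T}n\,d\ell=0$.

On a side of $T$, the vector $\nu=-n$ is the outer normal of the adjacent body, so the integrand of $B(T)$ is $h_{K}(\nu)>0$. Over the whole boundary of a homothet $L$ of ratio $r$,
\begin{equation}\label{whole}
\frac12\int_{\partial L}h_{K}(\nu)\,d\ell=r|K|=r .
\end{equation}

The next lemma is a variant of the classical estimate of area by inradius times perimeter.

\begin{lem}\label{bonn}
If a compact convex set $L$ meets each of the three bodies that bound an interstice $T$, then $A(T)\leq V(T,L)$.
\end{lem}
\begin{proof}
Let $x$ be a point, other than a corner, of the side of $T$ on the body $C_{i}$. Choose $c\in L\cap C_{i}$. Since $-n(x)$ is the outer normal of the convex set $C_{i}$ at $x$,
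\[
\langle x,n(x)\rangle\leq\langle c,n(x)\rangle\leq h_{L}(n(x)).
\]
Now integrate and use Green's formula $A(T)=\frac12\int_{\partial T}\langle x,n\rangle\,d\ell$.
\end{proof}

\begin{lem}\label{two}
Let $T$ split into $T_{1},T_{2},T_{3}$. Write $A=A(T)$, $B=B(T)$ and $r=r(T)$. Then:
\begin{enumerate}
\item $\sum A(T_{i})=A-r^{2}$ and $\sum B(T_{i})=B+r$.
\item $A\leq\mu rB$.
\item $A\leq rB+2r^{2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be the inserted homothet. The boundaries of the $T_{i}$ together make up $\partial T\cup\partial L$, so statement 1 follows from (\ref{whole}). By Lemmas~\ref{split} and~\ref{bonn}, and by (\ref{asym}),
\[
A\leq V(T,L)=rV(T,K)\leq\mu rB .
\]
This is statement 2.

For statement 3, let $\sigma_{i}$ be the chord of $L$ that joins the two corners of $T_{i}$ lying on $L$. It meets all three bodies that bound $T_{i}$. A segment is a translate of its own reflection, so a translate of $\sigma_{i}$ lies in $-rK$. Lemma~\ref{bonn} gives
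\[
A(T_{i})\leq V(T_{i},\sigma_{i})\leq rB(T_{i}).
\]
Summing over $i$ and using statement 1, we get $A-r^{2}\leq r(B+r)$.
\end{proof}

\begin{lem}\label{num}
Suppose that $b>0$ and $1<a\leq\min\{\mu b,\,b+2\}$. Then
\[
(a-1)^{p}(b+1)^{q}\leq a^{p}b^{q}.
\]
\end{lem}
\begin{proof}
Put $x=1+1/b$ and $x_{0}=(1+\mu)/2$. Since $\mu b>1$, we have $1<x<1+\mu$. We must show that $(1-1/a)^{p}x^{q}\leq1$.

\medskip\noindent
Case 1: $x\leq x_{0}$. From $a\leq b+2$ we obtain $1-1/a\leq x/(2x-1)$. It therefore suffices to prove $x\leq(2x-1)^{p}$. The right side is concave in $x$, and equality holds at $x=1$ and at $x=x_{0}$, because $\mu^{p}=x_{0}$. So the inequality holds on $[1,x_{0}]$.

\medskip\noindent
Case 2: $x\geq x_{0}$. From $a\leq\mu b$ we obtain $1-1/a\leq1-(x-1)/\mu$. It therefore suffices to prove $g(x)\leq0$, where
\[
g(x)=p\log\Big(1-\frac{x-1}{\mu}\Big)+q\log x .
\]
This function is concave on $[1,1+\mu)$, with $g(1)=0$ and $g(x_{0})=\log x_{0}-p\log\mu=0$. If $\mu>1$, then $x_{0}>1$, and concavity gives $g\leq0$ to the right of $x_{0}$. If $\mu=1$, then $g'(1)=q-p=0$, and again $g\leq0$.
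\end{proof}

\begin{prop}\label{key}
If an interstice $T$ splits into $T_{1},T_{2},T_{3}$, then
\[
\Phi(T_{1})+\Phi(T_{2})+\Phi(T_{3})\leq\Phi(T).
\]
Moreover, $A(T)\leq(\mu\, r(T))^{q}\,\Phi(T)$.
\end{prop}
\begin{proof}
We use the notation of Lemma~\ref{two}. By H\"older's inequality,
\[
\sum_{i}\Phi(T_{i})\leq(A-r^{2})^{p}(B+r)^{q}.
\]
Statements 2 and 3 of that lemma allow us to apply Lemma~\ref{num} with $a=A/r^{2}$ and $b=B/r$. Hence the right side is at most $A^{p}B^{q}$. Finally, $A=A^{p}A^{q}\leq A^{p}(\mu rB)^{q}$.
\end{proof}

\section{Main Theorem A}\label{secA}
We first treat regular bodies. Until the end of Proposition~\ref{reg}, $K$ is regular and $(K_{j})$ is any greedy packing of $U$. After a dilation we may assume that $|U|\leq1$, so that $1\geq r_{1}\geq r_{2}\geq\cdots$.

Assume $\ub\partial U<2$, and fix $d\in(1,2)$ with $d>\ub\partial U$. Then, for $0<\ep\leq1$,
\begin{equation}\label{cover}
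\partial U\text{ can be covered by }C\ep^{-d}\text{ closed discs of radius }\ep .
\end{equation}
Fix $\rho$ such that $K$ lies in the disc of radius $\rho$ about $0$. In Lemmas~\ref{count}--\ref{gen}, the letter $C$ denotes constants that depend only on $U$, $d$ and $\rho$.

\begin{df}
For $0<\ep\leq1$, let $\cP_{\ep}$ be the finite family of those $K_{j}$ with $r_{j}>\ep$, and put $U_{\ep}=U\setminus\bigcup\cP_{\ep}$. An {\bf $\ep$-gap} is a component of $\RR^{2}\setminus\bigcup\cP_{\ep}$. It is {\bf good} if it is an interstice contained in $U$, and {\bf bad} otherwise. A member of $\cP_{\ep}$ is {\bf $\ep$-exposed} if it meets the closure of a bad $\ep$-gap. We write $W_{\ep}$ for the part of $U$ that lies in bad $\ep$-gaps.
\end{df}

By greediness, $U_{\ep}$ contains the interior of no homothet of ratio greater than $\ep$. Also, a body placed in a good gap is a largest homothet in that gap. So by Lemma~\ref{split}, good gaps evolve only by splitting into good gaps. Consequently:
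\begin{equation}\label{mono}
\text{if }\ep\leq\eta\leq1,\text{ an $\ep$-exposed member of }\cP_{\eta}\text{ is $\eta$-exposed.}
\end{equation}

\begin{lem}\label{count}
The number of $\ep$-exposed bodies is at most $C\ep^{-d}$.
\end{lem}
\begin{proof}
Step 1. A disc of radius $2\ep$ meets at most $C$ members of $\cP_{\ep}$. Indeed, shrink each such member to ratio $\ep$ about one of its points in the disc. The resulting bodies have area $\ep^{2}$, have disjoint interiors, and lie in a disc of radius $(2+2\rho)\ep$. By (\ref{cover}), the number $m$ of members of $\cP_{\ep}$ that meet $\partial U$ is therefore at most $C\ep^{-d}$.

\medskip\noindent
Step 2. A body $K_{j}$ that does not meet $\partial U$ touches at least three earlier bodies. Otherwise Lemma~\ref{move} would allow us to move and enlarge it. Thus, if $\cP_{\ep}$ has $N$ members, its contact graph has at least $3N-3m$ edges.

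We may assume $N\geq4$. Extend the contact graph to a plane triangulation on the same vertices. This has $3N-6$ edges, so at most $3m$ edges are added. If a face of the contact graph contains an added edge, then each vertex of that face belongs to a triangle with an added side. There are at most $12m$ such vertices. Every other face is already a triangle. If it is the unbounded face, it contributes three vertices. If not, it corresponds to an interstice.

\medskip\noindent
Step 3. It remains to count the $\ep$-gaps that are interstices not contained in $U$. The closure of such a gap $T$ is connected and meets both $\overline{U}$ and $\RR^{2}\setminus U$, so it meets $\partial U$. Hence it meets one of the discs $Q$ in (\ref{cover}). We show that each $Q$ accounts for at most $C$ such gaps.

At most one gap contains $Q$. Any other $T$ has a side $\gamma$ that meets $Q$. Let $2Q$ be the concentric disc of radius $2\ep$. There are two possibilities.
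\begin{itemize}
\item An endpoint of $\gamma$ lies in $2Q$. By Step 1, there are at most $C$ contact points in $2Q$, and each is a corner of at most two gaps.
\item The part of $\gamma$ in $2Q$ has length at least $\ep$. The boundary of a convex body has length at most $4\pi\ep$ inside $2Q$, and sides of different gaps do not overlap. By Step 1, this happens for at most $C$ gaps.
\end{itemize}
So there are at most $C\ep^{-d}$ such interstices, and each exposes three bodies.
\end{proof}

\begin{lem}\label{bad}
The sum of the ratios of the $\ep$-exposed bodies is at most $C\ep^{1-d}$, and $|W_{\ep}|\leq C\ep^{2-d}$.
\end{lem}
\begin{proof}
By (\ref{mono}) and Lemma~\ref{count}, at most $C(2^{i}\ep)^{-d}$ of the $\ep$-exposed bodies have ratio in $(2^{i}\ep,2^{i+1}\ep]$. Since $d>1$, summing over $i\geq0$ gives the first estimate.

Let $x\in W_{\ep}$. The set $x+2\ep K$ is not contained in $U_{\ep}$, so some segment of length at most $2\rho\ep$ starting at $x$ leaves $U_{\ep}$. Its first point outside $U_{\ep}$ lies on $\partial U$ or on an $\ep$-exposed body. The $2\rho\ep$-neighborhood of $\partial U$ has area at most $C\ep^{2-d}$. The outer collar of width $2\rho\ep$ around a body of ratio $r>\ep$ has area at most $C\ep r$. The second estimate now follows from the first.
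\end{proof}

\begin{df}
Put $\ep_{k}=2^{-k}$. For $k\geq1$, let $\cT_{k}$ be the family of good $\ep_{k}$-gaps contained in bad $\ep_{k-1}$-gaps. Let $\cN_{k}$ be the family of those $K_{j}$ with $\ep_{k}<r_{j}\leq\ep_{k-1}$ and $\inter K_{j}\subset W_{\ep_{k-1}}$.
\end{df}

The family $\cP_{\ep_{0}}$ is empty, so the only $\ep_{0}$-gap is the whole plane, which is bad. Hence every good $\ep_{k}$-gap arises, by finitely many splittings, from a unique member of $\cT_{1}\cup\dots\cup\cT_{k}$.

\begin{lem}\label{gen}
For every $k\geq1$,
\[
\sharp\cN_{k}\leq C\ep_{k}^{-d},\qquad
\sum_{T\in\cT_{k}}A(T)\leq C\ep_{k}^{2-d},\qquad
\sum_{T\in\cT_{k}}B(T)\leq C\ep_{k}^{1-d}.
\]
\end{lem}
\begin{proof}
The members of $\cT_{k}$ and the interiors of the members of $\cN_{k}$ are disjoint subsets of $W_{\ep_{k-1}}$. So the first two estimates follow from Lemma~\ref{bad}.

Let $T\in\cT_{k}$ lie in the bad $\ep_{k-1}$-gap $G$, and let $L$ be one of the bodies that bound $T$. If $L\in\cP_{\ep_{k-1}}$, then $L$ is $\ep_{k-1}$-exposed. Otherwise $\inter L$ lies in a single $\ep_{k-1}$-gap. That gap is $G$, because $L$ and $T$ share an arc and $L$ meets $\bigcup\cP_{\ep_{k-1}}$ in only finitely many points. Thus $L\in\cN_{k}$.

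By (\ref{whole}), $\sum_{T\in\cT_{k}}B(T)$ is therefore at most the sum of the ratios of the $\ep_{k-1}$-exposed bodies and of the members of $\cN_{k}$. Both sums are at most $C\ep_{k}^{1-d}$.
\end{proof}

\begin{prop}\label{reg}
Suppose that $K$ satisfies {\rm(\ref{asym})} and that $t=s(\mu)>d$. Then the packing is complete and $r_{n}\leq Cn^{-1/t}$, where $C$ depends only on $U$, $d$, $\rho$ and $t$.
\end{prop}
\begin{proof}
Let $p$ and $q$ be as in (\ref{pq}). By H\"older's inequality and Lemma~\ref{gen},
\[
\sum_{T\in\cT_{k}}\Phi(T)\leq C\ep_{k}^{(2-d)p+(1-d)q}=C\ep_{k}^{t-d}.
\]
These bounds are summable in $k$. By Proposition~\ref{key}, splitting does not increase the total content. So the total content of the good $\ep_{k}$-gaps is bounded independently of $k$.

Each good $\ep_{k}$-gap $T$ has $r(T)\leq\ep_{k}$. The second assertion of Proposition~\ref{key}, together with Lemma~\ref{bad}, gives
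\[
|U_{\ep_{k}}|\leq C\ep_{k}^{q}+C\ep_{k}^{2-d}\leq C\ep_{k}^{2-t}.
\]
Thus the packing is complete. The bodies with ratio in $(\ep_{k+1},\ep_{k}]$ have their interiors in $U_{\ep_{k}}$, so there are at most $C\ep_{k}^{-t}$ of them. Summing over $k$, we get $\sharp\cP_{\ep}\leq C\ep^{-t}$ for $0<\ep\leq1$. Taking $\ep=r_{n}/2$ gives $n\leq Cr_{n}^{-t}$.
\end{proof}

\noindent{\bf Proof of Main Theorem A:}
If $\ub\partial U=2$, any greedy packing will do, so assume $\ub\partial U<2$. Given $t$ as in the theorem, Lemma~\ref{slem} provides $\mu\geq\mu(K)$ with $s(\mu)=t$. Choose $d$ with $\max\{1,\ub\partial U\}<d<t$. If $K$ is regular, Proposition~\ref{reg} shows that every greedy packing satisfies
\begin{equation}\label{goal}
\sum_{j}r_{j}^{2}=|U|,\qquad r_{j}\leq Cj^{-1/t}.
\end{equation}

For general $K$, take the bodies $K^{(m)}$ of Lemma~\ref{approx}. They lie in a common disc about $0$. For each $m$, choose a greedy packing
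\[
K_{j}^{(m)}=x_{j}^{(m)}+r_{j}^{(m)}K^{(m)}
\]
of $U$. If it is finite, continue it with $r_{j}^{(m)}=0$ and with arbitrary points $x_{j}^{(m)}\in U$. Along a subsequence, which does not depend on $t$, we have $x_{j}^{(m)}\to x_{j}$ and $r_{j}^{(m)}\to r_{j}$ for every $j$. Put $K_{j}=x_{j}+r_{j}K$, discarding the terms with $r_{j}=0$.

Each point of $\inter K_{j}$ lies in $\inter K_{j}^{(m)}$ for all large $m$. Hence $\cP=(K_{j})$ is a packing of $U$. The constant in Proposition~\ref{reg} is independent of $m$, and $2/t>1$. So dominated convergence gives (\ref{goal}) for $\cP$.

Next we check that $\cP$ is greedy. Suppose that the open set $U\setminus(K_{1}\cup\dots\cup K_{j-1})$ contains the interior of a homothet of ratio greater than $r_{j}$. Then it contains a compact homothet $x+rK$ with $r>r_{j}$. For large $m$,
\[
x+rK^{(m)}\subset U\setminus(K_{1}^{(m)}\cup\dots\cup K_{j-1}^{(m)})
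\quad\text{and}\quad r>r_{j}^{(m)}.
\]
This contradicts the greediness of the $m$-th packing.

Finally, (\ref{goal}) gives
\[
|U\setminus(K_{1}\cup\dots\cup K_{n})|=\sum_{j>n}r_{j}^{2}\leq Cn^{1-2/t},
\]
which proves statement 1. Statement 2 follows from Lemma~\ref{dim}. The bounds on $e(\cP)$ and $\ub R(\cP)$ follow by letting $t$ decrease to $\max\{s_{K},\ub\partial U\}$.
\qed

\section{Main Theorem B}\label{secB}
The lower bound for triangles is the following known result.

\begin{thm}[Eggleston \cite{E}]\label{egg}
Let $K$ be an equilateral triangle. Every packing $\cP$ of $\inter(-K)$ by homothets of $K$ satisfies $\dim_{H}R(\cP)\geq\log3/\log2$.
\end{thm}

Affine maps preserve packings and dimensions, so the same holds for every triangle.

\medskip
\noindent{\bf Proof of Main Theorem B:}
The boundary of a polygon has box dimension $1$, and $s_{K}\geq3/2$. So Main Theorem A applies with $t=s_{K}$ and gives $D(K)\leq s_{K}$ and $E(K)\leq s_{K}$. By Lemma~\ref{slem} and $\mu(K)\leq2$, we have $s_{K}\leq\log3/\log2$, with strict inequality unless $K$ is a triangle. Thus each of the statements 1 and 2 implies statement 3.

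Conversely, let $K$ be a triangle. Statement 1 follows from Theorem~\ref{egg} and the upper bound just proved. Suppose that a complete packing $\cP$ of $\inter(-K)$ has $e(\cP)<\log3/\log2$. Choose $t$ with
\[
\max\{1,e(\cP)\}<t<\log3/\log2 .
\]
After arranging the ratios in decreasing order, we have $jr_{j}^{t}\leq\sum_{i}r_{i}^{t}<\infty$. Lemma~\ref{dim} then gives $\dim_{H}R(\cP)\leq t$, contrary to Theorem~\ref{egg}. Hence statement 2 holds.
\qed

\section{Examples}
\begin{ex}
Let $K$ be a triangle and $T=\inter(-2K)$. The formulas of Section~\ref{secC} give $A=4$, $B=2$ and $r=1$. Both inequalities of Lemma~\ref{two} are then equalities, with $\mu=2$. The three gaps have $A=B=1$, and the content is exactly conserved, since $4^{p}2^{q}=2^{t}=3$. The greedy packing produces the Sierpi\'nski gasket.
\end{ex}

\begin{ex}
Every centrally symmetric body satisfies $D(K)\leq3/2$. The regular pentagon has $\mu=1/\cos(\pi/5)$, so $D(K)<1.527$. For a parallelogram, a Whitney decomposition shows that $D(K)=1$.
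\end{ex}

For discs, Lemma~\ref{gen} can be combined with Descartes' formula in place of Proposition~\ref{key}. Let $M(a,b,c)$ be the sum of the $t$-th powers of the radii in the Apollonian packing of an interstice whose sides have curvatures $a,b,c\geq0$. This function was studied by Melzak and Boyd, and $M(0,1,1)<\infty$ for $t>\delta$ (see \cite{M,B2}).

\begin{prop}\label{disc}
Every greedy packing $\cP$ of a bounded open set $U$ by discs satisfies $e(\cP)\leq\max\{\delta,\ub\partial U\}$.
\end{prop}
\begin{proof}
We may assume $\ub\partial U<2$. Choose $\max\{\delta,\ub\partial U\}<d<t<2$. Let $T$ be an interstice with curvatures $a\leq b\leq c$. The inscribed disc has curvature
\[
a+b+c+2\sqrt{ab+bc+ca}\leq7c .
\]
By induction from this formula, $M$ is non-increasing in each variable. It is also homogeneous of degree $-t$.

In the interstice with curvatures $(0,b,c)$, consider the chain of discs that touch the line and the disc of curvature $b$. Their curvatures are $\kappa_{i}=(\sqrt c+i\sqrt b)^{2}$, $i\geq0$. Between consecutive members of the chain lie two interstices, each of which contributes at most $M(0,\kappa_{i},\kappa_{i})$. Hence
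\[
M(a,b,c)\leq M(0,b,c)\leq(1+2M(0,1,1))\sum_{i\geq0}\kappa_{i}^{-t}\leq Cc^{1-t}(bc)^{-1/2}.
\]
The side of $T$ with curvature $b$ has a chord of length
\[
2(b^{2}+ab+bc+ca)^{-1/2}\geq(bc)^{-1/2}.
\]
Since $B(T)$ is a constant multiple of the perimeter of $T$, we obtain
\[
M(a,b,c)\leq C\,r(T)^{t-1}B(T).
\]

Every disc of $\cP$ either belongs to some $\cN_{k}$ or is part of the Apollonian packing of some $T\in\cT_{k}$. In the latter case $r(T)\leq\ep_{k}$. By Lemma~\ref{gen},
\[
\sum_{j}r_{j}^{t}\leq C\sum_{k}\big(\ep_{k}^{t}\,\ep_{k}^{-d}+\ep_{k}^{t-1}\ep_{k}^{1-d}\big)<\infty .\qedhere
\]
\end{proof}

\begin{ex}
The boundary of the Koch snowflake has box dimension $\log4/\log3<\delta$. Hence every greedy packing of the snowflake by discs has exponent at most $\delta$. For any convex body $K$, the snowflake has a greedy packing whose residual set has finite $H^{s_{K}}$ measure.
\end{ex}

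\end{document}
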